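\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\fsig}{s}
\DeclareMathOperator{\rsig}{s_{rat}}
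\DeclareMathOperator{\dsig}{s_{dual}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ehk}{e_{HK}}
\newcommand{\mf}{\mathfrak}
\newcommand{\kb}{\overline{k}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Gap theorems for the dual F-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual F-signature of a local ring is positive exactly when the ring is F-rational, and it equals $1$ exactly when the ring is regular. We show that, between these extremes, it controls the singularity through constants that are independent of the dimension, the multiplicity, and the characteristic. Above $2/3$, purity of the branch locus holds and the class group is torsion-free; this constant is optimal. Above $3/4$, the ring is Gorenstein and strongly F-regular.

Both results follow from a local form of Clifford's inequality, which also settles whether the F-rational signature of Hochster and Yao is bounded by $1$.
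\end{abstract}

\maketitle

\section{Introduction}

Let $(R, \mf m, k)$ be an F-finite Cohen--Macaulay local domain of characteristic $p > 0$ with a canonical module $\omega$. The F-signature of Huneke and Leuschke \cite{HL} and the dual F-signature of Sannai \cite{Sannai} are
\[
\fsig(R) = \lim_{e \to \infty} \frac{\max\{N \mid F_*^e R \twoheadrightarrow R^N\}}{\rank F_*^e R},
\qquad
\dsig(R) = \lim_{e \to \infty} \frac{\max\{N \mid F_*^e \omega \twoheadrightarrow \omega^N\}}{\rank F_*^e \omega}.
\]
The first detects strong F-regularity and the second detects F-rationality. Smirnov and Tucker \cite{ST} proved that the second limit exists and is semicontinuous. They also identified it with a normalized version of the F-rational signature of Hochster and Yao \cite{HY},
\[
\rsig(R) = \inf\{\ehk(\mf q) - \ehk(\langle \mf q, z\rangle) \mid \mf q \text{ a parameter ideal},\ z \notin \mf q\}.
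\]

Much of the use of F-signature comes from the fact that its \emph{value} has geometric meaning. If $\fsig(R) > 1/2$, then
\begin{enumerate}
\item purity of the branch locus holds for $R$ \cite{CRST};
\item the divisor class group of $R$ is torsion-free \cite{CR, Martin};
\item $R$ is Gorenstein \cite{JNSWY}.
\end{enumerate}
The proofs count free summands of $F_*^e R$ or use the transformation rule for covers that are \'etale in codimension one. Neither tool is available for the dual F-signature. An F-rational ring may have no Frobenius splitting at all, and there is no such transformation rule \cite[Section~5.4]{ST}; see \cite{ST2} for an inequality under finite maps. The closest earlier result is \cite[Corollary~3.4]{ST}, which rests on \cite{AE}. It deduces that $R$ is Gorenstein and F-regular from the bound $\dsig(R) \geq 1 - (\eh(R) - 1)^{-2}$. This bound tends to $1$ as the multiplicity grows.

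We prove that all three statements have analogues for the dual F-signature, with absolute constants.

\begin{theorem*}[Theorem~\ref{thm purity}, Corollary~\ref{cor Gorenstein}]
Let $R$ be an F-finite Cohen--Macaulay local ring.
\begin{enumerate}
\item If $\dsig(R) > 2/3$, then purity of the branch locus holds for $R$ and $\Cl(R)$ is torsion-free. The constant $2/3$ is optimal.
\item If $\dsig(R) > 3/4$, then $R$ is Gorenstein and strongly F-regular.
\end{enumerate}
\end{theorem*}

\noindent
The first part is not a statement about Gorenstein rings: the generic $2 \times 3$ determinantal ring has dual F-signature $11/16$ and is not even $\mathbb Q$-Gorenstein.

Both parts come from a bound in terms of the analytic spread $\ell(\omega)$ of the canonical ideal.

\begin{theorem*}[Theorem~\ref{thm main bound}, Example~\ref{ex Veronese}]
Every F-finite Cohen--Macaulay local domain satisfies
\[
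\dsig(R) \leq \frac 12 + \frac 1{2\ell(\omega)}.
\]
Equality occurs for every odd value of $\ell(\omega)$.
\end{theorem*}

\noindent
The model for this bound is Clifford's theorem. It says that $h^0(D) + h^0(K - D) \leq h^0(K) + 1$ on a curve, provided that both terms on the left are nonzero (\cite[Chapter~III]{ACGH}; see \cite{Re} for vector bundles). We prove a local inequality of the same shape for a maximal Cohen--Macaulay module and its canonical dual. The module $F_*^e \omega$ is asymptotically self-dual, so it receives at most half of the total.

Smirnov and Tucker note that it is unknown whether $\rsig(R) \leq 1$, and they suspect that this fails \cite[Section~3.1]{ST}. The answer turns out to depend on the residue field.

\begin{theorem*}[Corollary~\ref{cor HY}, Example~\ref{ex conic}]
If $k$ is algebraically closed, then $\rsig(R) \leq 1$. Over a field that carries a smooth conic with no rational point, there are two-dimensional rings with $\rsig(R) > 1$.
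\end{theorem*}

We do not determine the best constants in part (b) of the first theorem. The best constant for the Gorenstein property lies between $11/16$ and $3/4$. The best constant for strong F-regularity lies between $85/144$ and $3/4$ (Proposition~\ref{prop not F-pure}), so it is larger than $1/2$.

\subsection{Structure of the paper}
Section~\ref{sec prelim} collects the results that we use and restates relative Hilbert--Kunz multiplicity in terms of bilinear forms. In Section~\ref{sec Clifford} we prove the local Clifford inequality, in any characteristic. Section~\ref{sec bounds} applies it to Frobenius. In Section~\ref{sec purity} we prove purity by passing to the blow-up of the canonical ideal. Section~\ref{sec scrolls} computes the dual F-signature of rational normal scrolls, and Section~\ref{sec questions} lists some open questions. The linear algebra is in the appendix.

\section{Preliminaries}\label{sec prelim}

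All rings are Noetherian. We write $\len$ for length, $\mu$ for the minimal number of generators, and $\kb$ for an algebraic closure of the residue field. In characteristic $p$ we put $q = p^e$. If $R$ is an F-finite local domain of dimension $d$, then
\[
r_e := \rank F_*^e R = [k : k^q]\, q^d
\]
by \cite[Proposition~2.3]{Kunz}.

\subsection{F-rational signature}
We use the following known properties.

\begin{theorem}\label{thm known}
Let $(R, \mf m, k)$ be an F-finite Cohen--Macaulay local ring.
\begin{enumerate}
\item\label{known formula} \cite[Corollary~5.9]{ST} We have
\[
\dsig(R) = \inf \frac{\ehk(\mf q) - \ehk(I)}{\len(I/\mf q)},
\]
where $\mf q$ runs through the parameter ideals and $I$ through the ideals properly containing $\mf q$.
\item\label{known positive} \cite{HY, Sannai} Each of $\rsig(R)$ and $\dsig(R)$ is positive if and only if $R$ is F-rational. In that case $R$ is a normal domain.
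\item\label{known maps} \cite[Proposition~3.12, Corollaries~3.9 and 3.14]{ST} For a prime $\mf p$ and a regular element $x \in \mf m$ we have
\[
\dsig(R/xR) \leq \dsig(R) \leq \dsig(R_{\mf p}).
\]
Moreover, $\dsig(R) = \dsig(R[t]_{\mf m R[t]})$.
\item\label{known socle} \cite{HY} To compute $\rsig(R)$, one may fix $\mf q$ and let $z$ run through $(\mf q : \mf m) \setminus \mf q$.
\end{enumerate}
\end{theorem}

\subsection{Bilinear forms attached to the canonical module}
Let $(R, \mf m, k)$ be a Cohen--Macaulay local domain with a canonical module $\omega$, which we identify with a nonzero ideal. Put
\[
M^\vee = \Hom_R(M, \omega) \qquad \text{and} \qquad V = \Hom_R(\omega, \kb).
\]
Thus $V$ is the dual of the $\kb$-vector space $\kb \otimes_R \omega$.

\begin{definition}
Let $M$ be a finitely generated $R$-module. Each $u \in V$ defines a $\kb$-bilinear form
\[
B_u^M \colon (\kb \otimes_R M) \times (\kb \otimes_R M^\vee) \to \kb,
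\qquad
B_u^M(1 \otimes m, 1 \otimes \phi) = u(\phi(m)).
\]
This form depends linearly on $u$. For a subspace $U \subseteq V$, we let $\alpha(M, U)$ be the codimension in $\kb \otimes_R M$ of the common left kernel of the forms $B_u^M$, $u \in U$.
\end{definition}

\begin{remark}\label{rmk right kernel}
If $M$ is maximal Cohen--Macaulay, then $M^{\vee\vee} = M$ by \cite[Theorem~3.3.10]{BH}. Hence $B_u^{M^\vee}$ is the transpose of $B_u^M$. In particular, $\alpha(M^\vee, U)$ is the codimension of the common \emph{right} kernel of the forms $B_u^M$, $u \in U$.
\end{remark}

\begin{remark}\label{rmk surjections}
A surjection $M \to \omega^N$ induces a surjection $\kb \otimes_R M \to (U^*)^N$, which kills the common left kernel. Therefore $\alpha(M, U) \geq N \dim U$.
\end{remark}

For $M = F_*^e \omega$, the common left kernel is the space denoted $Z_e(U^*)$ in \cite[Definition~4.11]{ST}. The next theorem is \cite[Theorem~4.16, Proposition~3.6, Lemma~4.8]{ST} in our notation.

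\begin{theorem}\label{thm lambda}
Let $R$ be an F-finite Cohen--Macaulay local domain. For every subspace $U \subseteq V$, the limit
\[
\lambda(U) = \lim_{e \to \infty} \frac{\alpha(F_*^e \omega, U)}{r_e}
\]
exists. For every parameter ideal $\mf q$ there is an isomorphism $(\mf q : \mf m)/\mf q \cong \Hom_R(\omega, k)$ under which
\[
\ehk(\mf q) - \ehk(I) = \lambda(\kb \otimes_k I/\mf q)
\]
for all ideals $\mf q \subseteq I \subseteq \mf q : \mf m$.
\end{theorem}

We abbreviate $\lambda(\kb u)$ to $\lambda(u)$, so that $\lambda(u)$ is the limit of $\rank (B_u^{F_*^e \omega})/r_e$. Remark~\ref{rmk surjections} gives
\begin{equation}\label{eq lower}
\dsig(R) \cdot \dim U \leq \lambda(U).
\end{equation}

\section{A Clifford inequality for the canonical module}\label{sec Clifford}

In this section $R$ is a Cohen--Macaulay local domain of arbitrary characteristic with a canonical ideal $\omega$. For a general $u \in V$, the rank of $B_u^M$ can be much larger than the rank of $M$. The first step is to find functionals for which this does not happen.

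\begin{definition}
The \emph{canonical cone} $\cC \subseteq V$ is the set of functionals $u \colon \omega \to \kb$ that extend to a homomorphism of $R$-algebras $\bigoplus_{n \geq 0} \omega^n \to \kb$.
\end{definition}

Thus $\cC$ is the set of $\kb$-points of the fiber cone $\bigoplus_n \omega^n/\mf m \omega^n$. It is a closed cone in $V$ whose dimension is the analytic spread $\ell(\omega) \geq 1$. Its projectivization is the geometric closed fiber of the blow-up of $\omega$.

\begin{lemma}\label{lem rank}
If $u \in \cC$, then $\rank B_u^M \leq \rank M$ for every finitely generated $R$-module $M$.
\end{lemma}
\begin{proof}
Let $r = \rank M$, and take $m_0, \ldots, m_r \in M$ and $\phi_0, \ldots, \phi_r \in M^\vee$. The elements $m_j$ are linearly dependent over the fraction field, so $\det(\phi_i(m_j)) = 0$ in $\omega^{r+1} \subseteq R$. This is an identity of degree $r + 1$ in $\bigoplus_n \omega^n$. Applying the algebra homomorphism that extends $u$, we obtain $\det\big(u(\phi_i(m_j))\big) = 0$. The elements $1 \otimes m$ and $1 \otimes \phi$ span the two vector spaces, so $\rank B_u^M \leq r$.
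\end{proof}

\begin{theorem}\label{thm Clifford}
Let $Z \neq \{0\}$ be an irreducible closed subcone of $\cC$, let $U$ be its linear span, and put $t = \dim U$. Then every maximal Cohen--Macaulay module $M$ satisfies
\[
\alpha(M, U) + \alpha(M^\vee, U) \leq (t + 1) \rank M.
\]
In particular, if there are surjections $M \to \omega^a$ and $M^\vee \to \omega^b$, then
\[
a + b \leq \left(1 + \frac 1{\ell(\omega)}\right) \rank M.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem circuit}, there are $u_0, \ldots, u_t \in Z$ that span $U$ and sum to zero. The forms $B_{u_i}^M$ then sum to zero as well. By Proposition~\ref{prop forms}, Remark~\ref{rmk right kernel}, and Lemma~\ref{lem rank},
\[
\alpha(M, U) + \alpha(M^\vee, U) \leq \sum_{i = 0}^t \rank B_{u_i}^M \leq (t + 1) \rank M.
\]
For the second assertion, let $Z$ be a component of $\cC$ of dimension $\ell(\omega)$. Then $t \geq \ell(\omega)$, and the left-hand side is at least $(a + b)t$ by Remark~\ref{rmk surjections}.
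\end{proof}

\section{Upper bounds on F-rational signature}\label{sec bounds}

Unless stated otherwise, in this section $R$ is an F-finite Cohen--Macaulay local domain of dimension $d$.

\subsection{Asymptotic self-duality}
The module $F_*^e \omega$ is maximal Cohen--Macaulay, and duality for the finite map $F^e$ gives $(F_*^e \omega)^\vee \cong F_*^e R$. These two modules have the same asymptotics. The argument is a standard one in Hilbert--Kunz theory; compare the source independence proved in \cite{ST2}.

\begin{lemma}\label{lem symmetry}
For every subspace $U \subseteq V$ we have $\lim_{e \to \infty} \alpha(F_*^e R, U)/r_e = \lambda(U)$.
\end{lemma}
\begin{proof}
Let $f \colon M_1 \to M_2$ be a map of finitely generated modules with cokernel $C$. Since $B_u^{M_2}(f(x), \phi) = B_u^{M_1}(x, \phi f)$, the map $1 \otimes f$ sends the common left kernel for $M_1$ into the common left kernel for $M_2$. The cokernel of the induced map on the quotients is an image of $\kb \otimes_R C$. Hence
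\[
\alpha(M_2, U) \leq \alpha(M_1, U) + \mu(C).
\]
Now choose injections $R \to \omega$ and $\omega \to R$, and apply $F_*^e$ to them. If $T$ is the cokernel of either injection, then $\dim T < d$, so
\[
\mu(F_*^e T) = [k : k^q] \len(T/\mf m^{[q]} T) = O(r_e/q).
\]
Thus $|\alpha(F_*^e R, U) - \alpha(F_*^e \omega, U)| = O(r_e/q)$.
\end{proof}

Relative Hilbert--Kunz multiplicity is subadditive. In the presence of a linear relation, self-duality improves this by a factor of two.

\begin{proposition}\label{prop relation}
If $u_0, \ldots, u_n \in V$ sum to zero and span $U$, then
\[
2\lambda(U) \leq \lambda(u_0) + \cdots + \lambda(u_n).
\]
In particular, if $\mf q$ is a parameter ideal and $z_0, \ldots, z_n \in \mf q : \mf m$ satisfy $z_0 + \cdots + z_n \in \mf q$, then
\[
\ehk(\mf q) - \ehk(\langle \mf q, z_0, \ldots, z_n \rangle) \leq \frac 12 \sum_{i = 0}^n \big(\ehk(\mf q) - \ehk(\langle \mf q, z_i \rangle)\big).
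\]
\end{proposition}
\begin{proof}
Proposition~\ref{prop forms} and Remark~\ref{rmk right kernel} give
\[
\alpha(F_*^e \omega, U) + \alpha(F_*^e R, U) \leq \sum_{i = 0}^n \rank B_{u_i}^{F_*^e \omega}.
\]
Divide by $r_e$ and pass to the limit using Lemma~\ref{lem symmetry}. The second assertion follows from Theorem~\ref{thm lambda}.
\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{thm main bound}
Let $Z \neq \{0\}$ be an irreducible closed subcone of $\cC$ whose linear span has dimension $t$. Then
\[
\dsig(R) \leq \frac{t + 1}{2t} \sup_{u \in Z} \lambda(u) \leq \frac{t + 1}{2t}.
\]
In particular, $\dsig(R) \leq \frac 12 + \frac 1{2\ell(\omega)}$.
\end{theorem}
\begin{proof}
Let $U$ be the span of $Z$. By Lemma~\ref{lem circuit}, we may choose $u_0, \ldots, u_t \in Z$ that span $U$ and sum to zero. Then \eqref{eq lower} and Proposition~\ref{prop relation} give
\[
2t \dsig(R) \leq 2\lambda(U) \leq \lambda(u_0) + \cdots + \lambda(u_t).
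\]
By Lemma~\ref{lem rank}, we have $\lambda(u) \leq 1$ for all $u \in \cC$. For the last assertion, let $Z$ be a component of dimension $\ell(\omega)$, so that $t \geq \ell(\omega)$.
\end{proof}

\begin{corollary}\label{cor Gorenstein}
Let $R$ be an F-finite Cohen--Macaulay local ring. If $\dsig(R) > 3/4$, then $R$ is Gorenstein and strongly F-regular.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm known}(\ref{known positive}), $R$ is an F-rational normal domain. Theorem~\ref{thm main bound} forces $\ell(\omega) = 1$. The blow-up of $\omega$ therefore has a finite closed fiber, so it is finite and birational over $\Spec R$. Since $R$ is normal, it is an isomorphism. Hence $\omega$ is principal and $R$ is Gorenstein. Finally, an F-finite F-rational Gorenstein ring is strongly F-regular.
\end{proof}

\begin{corollary}\label{cor Q-Gorenstein}
Suppose that $R$ is normal and $\mathbb Q$-Gorenstein. If the non-Gorenstein locus of $R$ has a component of codimension $h$, then $\dsig(R) \leq (h + 1)/(2h)$.
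\end{corollary}
\begin{proof}
By Theorem~\ref{thm known}(\ref{known maps}), we may localize at the generic point of this component. Then $\dim R = h$, and $\omega$ is invertible exactly on the punctured spectrum. Choose $n \geq 1$ such that the reflexive hull of $\omega^n$ is a principal ideal $fR$. Then $J = f^{-1}\omega^n$ is an ideal that is trivial on the punctured spectrum. It is proper, because $\omega$ is not invertible. Thus $J$ is $\mf m$-primary and $\ell(\omega) = \ell(J) = h$.
\end{proof}

\begin{example}\label{ex Veronese}
The $n$th Veronese subring of $k[[x_1, \ldots, x_d]]$ has dual F-signature $\frac 1d \lceil \frac dn \rceil$. For $n = 2$ this is shown in \cite[Section~6]{ST}; see \cite{BTV, Matsushita} for the general case. Take $n = 2$ and $d$ odd. Then $\omega$ is isomorphic to the module generated by $x_1, \ldots, x_d$, so $\ell(\omega) = d$, while $\dsig(R) = (d + 1)/(2d)$. Hence Theorem~\ref{thm main bound} is sharp for every odd value of $\ell(\omega)$, and Corollary~\ref{cor Q-Gorenstein} is sharp for every odd $h \geq 3$.
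\end{example}

\subsection{The invariant of Hochster and Yao}

\begin{corollary}\label{cor HY}
Let $(R, \mf m, k)$ be an F-finite Cohen--Macaulay local ring. If $k$ is algebraically closed, then $\rsig(R) \leq 1$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm known}(\ref{known positive}), we may assume that $R$ is a domain. Take $0 \neq u \in \cC$. Since $k = \kb$, Theorem~\ref{thm lambda} identifies $u$ with a nonzero socle element $z$ modulo a parameter ideal $\mf q$. By Lemma~\ref{lem rank},
\[
\ehk(\mf q) - \ehk(\langle \mf q, z \rangle) = \lambda(u) \leq 1. \qedhere
\]
\end{proof}

The proof only needs a nonzero $k$-rational point of $\cC$. Without such a point the bound can fail.

\begin{example}\label{ex conic}
Let $k$ be an F-finite field, and let $A = k[x_0, x_1, x_2]/\langle Q \rangle$ be the coordinate ring of a smooth conic with no $k$-point. For instance, take $p$ odd, $k = \mathbb F_p(a, b)$, and $Q = x_0^2 - ax_1^2 - bx_2^2$. Let $n \geq 3$, and let $R$ be the $n$th Veronese subring of $A$. We claim that, at the homogeneous maximal ideal,
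\[
\rsig(R) \geq 2 - 2/n > 1.
\]

Let $T = \kb[s, t]$ and $N = 2n$. Then $\kb \otimes_k A$ is the second Veronese subring of $T$, and $\kb \otimes_k R$ is the $N$th. Since $T$ is regular and has rank $N$ over the latter, $\ehk(I) = \len(T/IT)/N$ for every homogeneous ideal $I \subset R$ of finite colength.

Choose a parameter ideal $\mf q$ generated by two elements of $A_n$. The ring $R$ has minimal multiplicity, so the socle of $R/\mf q$ is the image of $A_n$. For $z \in A_n \setminus \mf q$ we have
\[
\ehk(\mf q) - \ehk(\langle \mf q, z \rangle) = \len(G)/N, \qquad \text{where } G = T/(\mf qT : z).
\]
The ring $G$ is graded Artinian Gorenstein, of socle degree $(2N - 2) - N = N - 2 \geq 4$.

Suppose that $\dim G_1 = 1$, so that a linear form $0 \neq l \in T$ vanishes in $G$. Then the degree two part of $\mf qT : z$ is exactly $lT_1$. This space is the extension to $\kb$ of $\{f \in A_1 \mid fz \in \mf qA\}$. On the other hand, $lT_1$ is the space of linear forms on $\mathbb P^2$ that vanish at the point $l = 0$ of the conic. That point is therefore defined over $k$, a contradiction.

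Hence $\dim G_1 = 2$, and $\dim G_{N - 3} = 2$ by symmetry. By Macaulay's theorem, a Hilbert function that is at most $1$ in some positive degree remains at most $1$ from then on. So $\dim G_i \geq 2$ for $1 \leq i \leq N - 3$, and $\len(G) \geq 2N - 4$. The claim now follows from Theorem~\ref{thm known}(\ref{known socle}).
\end{example}

\section{Purity of the branch locus}\label{sec purity}

We say that \emph{purity of the branch locus} holds for a normal integral scheme $Y$ if every finite surjection $Y' \to Y$ from a normal integral scheme that is \'etale in codimension one is \'etale. We will reduce to the following result on the usual F-signature.

\begin{theorem}[\cite{CRST, Martin}]\label{thm CRST}
Let $Y$ be an F-finite normal integral scheme such that $\fsig(\cO_{Y, y}) > 1/2$ for all $y \in Y$. Then purity of the branch locus holds for $Y$, and every group $\Cl(\cO_{Y, y})$ is torsion-free.
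\end{theorem}

The scheme $Y$ will be the normalized blow-up of the canonical ideal. Theorem~\ref{thm main bound} bounds the dimension of its fibers, and the next lemma controls it in codimension two. The Hilbert--Kunz estimate in the proof is due to Watanabe and Yoshida \cite{WY}.

\begin{lemma}\label{lem surfaces}
If $(R, \mf m)$ is a non-regular F-finite Cohen--Macaulay local ring of dimension two, then $\dsig(R) \leq 1/2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm known}(\ref{known maps}), we may assume that the residue field is infinite. Put $m = \eh(R) \geq 2$. By Abhyankar's inequality, $\mf m$ is generated by $m + 1$ elements. Therefore, for all $j$,
\[
\len(R/\mf m^{[q]}) \geq \len(R/\mf m^{q + j}) - (m + 1)\len(R/\mf m^j).
\]
Taking $j = \lfloor q/m \rfloor$ gives
\[
\ehk(\mf m) \geq \frac m2 \left(\frac{(m + 1)^2}{m^2} - \frac{m + 1}{m^2}\right) = \frac{m + 1}2.
\]
Now apply Theorem~\ref{thm known}(\ref{known formula}) with $I = \mf m$ and with $\mf q$ a minimal reduction of $\mf m$. It gives $\dsig(R) \leq (m - \ehk(\mf m))/(m - 1) \leq 1/2$.
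\end{proof}

Part (\ref{blowup signature}) of the next proposition is in the spirit of \cite{MPST}, where the F-signature is compared along small birational morphisms.

\begin{proposition}\label{prop blowup}
Let $R$ be an F-finite Cohen--Macaulay local ring with $\dsig(R) > 2/3$, and let $\pi \colon Y \to X = \Spec R$ be the normalized blow-up of $\omega$. Then:
\begin{enumerate}
\item\label{blowup small} the fibers of $\pi$ have dimension at most one, and $\pi$ is an open immersion outside a closed subset of codimension at least two in $Y$;
\item\label{blowup H1} $H^1(Y, \cO_Y) = 0$;
\item\label{blowup signature} $\fsig(\cO_{Y, y}) \geq \dsig(R)$ for all $y \in Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ring $R$ is an excellent normal domain, so $\pi$ is proper. Let $K$ be the fraction field of $R$.

(\ref{blowup small}) Theorem~\ref{thm main bound} gives $\ell(\omega) \leq 2$. Hence the closed fiber of $\pi$ has dimension at most one, and by semicontinuity so does every fiber. Let $\Sigma \subset X$ be the non-Gorenstein locus, and put $E = \pi^{-1}(\Sigma)$. Then $\pi$ identifies $Y \setminus E$ with $X \setminus \Sigma$. By Lemma~\ref{lem surfaces} and Theorem~\ref{thm known}(\ref{known maps}), the ring $R$ is regular in codimension two, so $\codim \Sigma \geq 3$. For $y \in E$ and $x = \pi(y)$, the dimension formula gives
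\[
\dim \cO_{Y, y} = \dim \cO_{X, x} - \trdeg_{k(x)} k(y) \geq 3 - 1 = 2.
\]

(\ref{blowup H1}) Since $Y$ is normal and $\codim E \geq 2$, we have $H^1_E(Y, \cO_Y) = 0$. Thus $H^1(Y, \cO_Y)$ embeds in
\[
H^1(Y \setminus E, \cO_Y) = H^1(X \setminus \Sigma, \cO_X) = H^2_\Sigma(R).
\]
The last module vanishes, because $R$ is Cohen--Macaulay and $\codim \Sigma \geq 3$.

(\ref{blowup signature}) Put $A = \cO_{Y, y}$, and recall that $\omega A$ is principal. Let $\Phi \colon F_*^e \omega \to \omega^N$ be a surjection, and extend it to a $K$-linear map $F_*^e K \to K^N$. If $P$ is a height one prime of $A$, then $A_P$ is a localization of $R$ by (\ref{blowup small}). So $\Phi$ maps $F_*^e(\omega A_P)$ into $(\omega A_P)^N$. Since $A$ is normal and $\omega A$ is principal, we have $\omega A = \bigcap_P \omega A_P$. Therefore $\Phi$ restricts to an $A$-linear map
\[
F_*^e A \cong F_*^e(\omega A) \to (\omega A)^N \cong A^N.
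\]
Its image contains $\omega^N$, so it is surjective. The modules $F_*^e A$ and $F_*^e \omega$ both have rank $[K : K^q]$, and the inequality follows.
\end{proof}

\begin{theorem}\label{thm purity}
Let $R$ be an F-finite Cohen--Macaulay local ring with $\dsig(R) > 2/3$. Then $\Cl(R)$ is torsion-free, and purity of the branch locus holds for $\Spec R$.
\end{theorem}
\begin{proof}
Let $Y$ be as in Proposition~\ref{prop blowup}. By part (\ref{blowup signature}) of that proposition, Theorem~\ref{thm CRST} applies to $Y$.

By part (\ref{blowup small}), we have $\Cl(R) = \Cl(Y)$. The local class groups of $Y$ are torsion-free, so a torsion class is given by a torsion line bundle $L$ on $Y$. Such a bundle has degree zero on every curve in the closed fiber. We now use \cite[Theorem~12.1]{Lipman}: if $Y$ is proper over a local ring, has fibers of dimension at most one, and satisfies $H^1(Y, \cO_Y) = 0$, then a line bundle of degree zero on all these curves is trivial. Hence $L \cong \cO_Y$, which proves the first assertion.

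For the second assertion, we may replace $R$ by its strict henselization $R^{sh}$. Indeed, $R^{sh} \otimes_R \omega$ is a canonical module for $R^{sh}$, and $F_*^e$ commutes with this base change. So $R^{sh}$ is F-finite and $\dsig(R^{sh}) \geq \dsig(R)$. It remains to show that, if $R$ is strictly henselian and $R \subseteq S$ is a finite extension of normal domains that is \'etale in codimension one, then its degree $n$ equals $1$.

Let $Y'$ be the normalization of $Y$ in the fraction field of $S$. By part (\ref{blowup small}), the map $Y' \to Y$ is \'etale in codimension one. By Theorem~\ref{thm CRST}, it is \'etale. Let $C$ be the reduced geometric closed fiber of $Y$, and put $C' = Y' \times_Y C$. Since $R$ is strictly henselian and $Y$ is proper over $R$, finite \'etale covers of $Y$ and of $C$ form equivalent categories \cite[Tag~0A48]{Stacks}. Thus $C$ and $C'$ are connected, reduced, and proper over $\kb$.

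The fibers of $\pi$ have dimension at most one, so $H^1$ is right exact on coherent sheaves. Part (\ref{blowup H1}) therefore implies that $H^1(C, \cO_C) = 0$. The Euler characteristic is multiplicative in \'etale covers, so
\[
n = n \chi(\cO_C) = \chi(\cO_{C'}) \leq h^0(C', \cO_{C'}) = 1. \qedhere
\]
\end{proof}

\begin{remark}
The constant $2/3$ cannot be lowered. By Example~\ref{ex Veronese}, the second Veronese subring $R$ of $k[[x_1, x_2, x_3]]$ has $\dsig(R) = 2/3$. Its class group is $\mathbb Z/2$. For odd $p$, the extension $R \subset k[[x_1, x_2, x_3]]$ is branched only at the closed point.
\end{remark}

\section{Rational normal scrolls and their deformations}\label{sec scrolls}

In this section $k$ is algebraically closed, and the invariants of a graded ring are taken at its homogeneous maximal ideal.

We recall the toric formula of \cite[Proposition~6.1]{ST}. Let $\sigma \subset \mathbb R^d$ be a pointed rational polyhedral cone of dimension $d$, and let $R = k[\sigma \cap \mathbb Z^d]$. Then $\omega$ is spanned by the interior lattice points of $\sigma$, and
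\begin{equation}\label{eq toric}
\dsig(R) = \min_S \frac 1{|S|} \vol \bigcup_{w \in S} \big(\sigma \cap (w - \sigma)\big),
\end{equation}
where $S$ runs through the non-empty sets of minimal monomial generators of $\omega$.

When all $a_i$ equal $1$, the ring in the next proposition is a Segre product. The dual F-signature of Segre products is studied in \cite{Matsushita}.

\begin{proposition}\label{prop scrolls}
Let $a_1, \ldots, a_m$ be positive integers with sum $n \geq 2$. If $R$ is the homogeneous coordinate ring of the rational normal scroll $S(a_1, \ldots, a_m)$, then
\[
\dsig(R) = \frac n{n - 1} \left(\frac 12 - \frac 1{(m + 1)!\, a_1 \cdots a_m}\right).
\]
\end{proposition}
\begin{proof}
For $v \in \mathbb R^m$, put $\theta = \theta(v) = \sum_i a_i v_i$. The ring $R$ is the toric ring of the cone
\[
\sigma = \{(x, v) \in \mathbb R \times \mathbb R_{\geq 0}^m \mid 0 \leq x \leq \theta(v)\}.
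\]
The minimal generators of $\omega$ are the points $w_c = (c, 1, \ldots, 1)$ with $1 \leq c \leq n - 1$. The region $\sigma \cap (w_c - \sigma)$ lies over the cube $[0, 1]^m$, and its fiber over $v$ is the interval
\[
I_c = [0, \theta] \cap [c - n + \theta, c].
\]

If $\theta \geq n - 1$, then the intervals $I_c$ have length $n - \theta$ and disjoint interiors. If $\theta \leq n - 1$, then
\[
\left[\frac{(c - 1)\theta}{n - 1}, \frac{c\theta}{n - 1}\right] \subseteq I_c \subseteq [0, \theta].
\]
In both cases, the union of any $j$ of the intervals has length at least $j g(\theta)$, with equality for $j = n - 1$, where
\[
g(\theta) = \min\left\{\frac \theta{n - 1}, n - \theta\right\} = \frac{\theta - n \max\{0, \theta - n + 1\}}{n - 1}.
\]
By \eqref{eq toric}, $\dsig(R)$ is the integral of $g(\theta(v))$ over the cube. The integral of $\theta$ is $n/2$. The substitution $v_i \mapsto 1 - v_i$ turns the integral of $\max\{0, \theta - n + 1\}$ into that of $\max\{0, 1 - \theta\}$, which is $1/((m + 1)!\, a_1 \cdots a_m)$.
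\end{proof}

\begin{example}\label{ex determinantal}
Let $R$ be defined by the maximal minors of a generic $2 \times n$ matrix, so that $m = n$ and all $a_i = 1$. The ideal $\omega$ is generated in a single degree, so its fiber cone is a domain. Hence $\cC$ is irreducible and spans a space of dimension $t = n - 1$. Proposition~\ref{prop scrolls} gives
\[
\dsig(R) = \frac{t + 1}{2t} \left(1 - \frac 2{(t + 2)!}\right).
\]
So the bound $(t + 1)/(2t)$ of Theorem~\ref{thm main bound} is close to the truth for every $t \geq 2$. For $n = 3$ we obtain $\dsig(R) = 11/16 > 2/3$. Here $\Cl(R) \cong \mathbb Z$ is generated by the canonical class.
\end{example}

By Lemma~\ref{lem surfaces}, a two-dimensional ring with dual F-signature above $1/2$ is regular. One might therefore expect $1/2$ to be the threshold for strong F-regularity. We disprove this by deforming a scroll, in the manner of Singh's example \cite{Singh} showing that F-regularity does not deform.

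\begin{proposition}\label{prop not F-pure}
Let $R$ be the quotient of $k[x_0, x_1, x_2, z_0, \ldots, z_3, y_1, y_2, y_3]$ by the $2 \times 2$ minors of
\[
\begin{bmatrix}
x_0 & x_1 + y_1^4 & z_0 & z_1 + y_2^4 & z_2 + y_3^4 \\
x_1 & x_2 & z_1 & z_2 & z_3
\end{bmatrix},
\]
graded by $\deg y_i = 1$ and $\deg x_i = \deg z_i = 4$. In every characteristic, $\dsig(R) \geq 85/144 > 1/2$, but $R$ is not F-pure.
\end{proposition}
\begin{proof}
Let $P = k[t_0, t_1, u_1, \ldots, u_5]$, and let $D = k[t_i u_j] \subset P$ be the generic $2 \times 5$ determinantal ring. Identifying the entries of the matrix with the elements $t_i u_j$, we obtain $R = D[y_1, y_2, y_3]/\langle y_i^4 - l_i \rangle$, where
\[
l_1 = t_0 u_2 - t_1 u_1, \qquad l_2 = t_0 u_4 - t_1 u_3, \qquad l_3 = t_0 u_5 - t_1 u_4.
\]
So $R$ is finite and free over $D$, and hence it is Cohen--Macaulay of dimension $6$. The quotient $R/\langle y_1, y_2, y_3 \rangle$ is the three-dimensional coordinate ring of $S(2, 3)$. It follows that $y_1, y_2, y_3$ is a regular sequence. Theorem~\ref{thm known}(\ref{known maps}) and Proposition~\ref{prop scrolls} now give
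\[
\dsig(R) \geq \frac 54 \left(\frac 12 - \frac 1{36}\right) = \frac{85}{144}.
\]

Suppose that $R$ is F-pure at its homogeneous maximal ideal. Since $R$ is graded, it is then F-split. Put $S = P \otimes_D R$, and let $W \subset \Spec S$ be the complement of the zero loci of $\langle t_0, t_1 \rangle$ and $\langle u_1, \ldots, u_5 \rangle$. Then $W$ is a $\mathbb G_m$-torsor over an open subset of $\Spec R$. So it is the relative spectrum of $\bigoplus_{j \in \mathbb Z} L^j$ for a line bundle $L$.

A splitting $F_* \cO \to \cO$ induces maps $F_* L^{pj} = L^j \otimes F_* \cO \to L^j$. Together with the zero map in degrees prime to $p$, they form a Frobenius splitting of $W$. The ring $S$ is finite and free over $P$, so it is Cohen--Macaulay and the complement of $W$ has codimension two. Therefore $S = \Gamma(W, \cO_W)$ is F-split.

Now invert the nonzero elements of $k[u_1, \ldots, u_5]$. The forms $l_1, l_2$ are linearly independent over $k(u)$, so we may eliminate $t_0$ and $t_1$. The result is a hypersurface $k(u)[y_1, y_2, y_3]/\langle f \rangle$, where $f$ is a quartic form. Since $\deg f^{p - 1} > 3(p - 1)$, we have $f^{p - 1} \in \langle y_1^p, y_2^p, y_3^p \rangle$. By Fedder's criterion \cite{Fedder}, this localization of $S$ is not F-pure, a contradiction.
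\end{proof}

\section{Some open questions}\label{sec questions}

By Theorem~\ref{thm purity}, a $\mathbb Q$-Gorenstein ring with $\dsig(R) > 2/3$ is Gorenstein, and this is optimal. Without the $\mathbb Q$-Gorenstein assumption, a gap remains between Example~\ref{ex determinantal} and Corollary~\ref{cor Gorenstein}.

\begin{question}
Does every non-Gorenstein ring satisfy $\dsig(R) \leq 11/16$?
\end{question}

Proposition~\ref{prop blowup} shows that a ring with $\dsig(R) > 2/3$ has a small modification that is strongly F-regular. We do not know whether this property descends to the ring.

\begin{question}
Is $R$ strongly F-regular whenever $\dsig(R) > 2/3$?
\end{question}

Finally, the criteria of \cite{BE, AE} for rings of small Hilbert--Kunz multiplicity depend on the dimension or on the multiplicity. Our method does not remove this dependence.

\begin{question}
Is there an absolute constant $c > 1$ such that every complete local domain with $\ehk(\mf m) < c$ is F-rational?
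\end{question}

\appendix

\section{Bilinear forms that sum to zero}

Let $X$ and $Y$ be finite-dimensional vector spaces over a field. The left kernel of a bilinear form $B$ on $X \times Y$ is $\{x \in X \mid B(x, Y) = 0\}$, and the right kernel is defined symmetrically. The following argument is modeled on the general position proof of Clifford's theorem.

\begin{proposition}\label{prop forms}
Let $B_0, \ldots, B_n$ be bilinear forms on $X \times Y$ with $B_0 + \cdots + B_n = 0$. Let $L_i \subseteq X$ and $N_i \subseteq Y$ be the left and right kernels of $B_i$. Then
\[
\dim \Big(X \Big/ \bigcap_{i = 0}^n L_i\Big) + \dim \Big(Y \Big/ \bigcap_{i = 0}^n N_i\Big) \leq \sum_{i = 0}^n \rank B_i.
\]
\end{proposition}
\begin{proof}
We filter the two spaces in opposite directions, putting
\[
X_i = \bigcap_{j < i} L_j \qquad \text{and} \qquad Y_i = \bigcap_{j > i} N_j.
\]
Thus $X_0 = X$ and $Y_n = Y$, while $X_{n + 1}$ and $Y_{-1}$ are the two common kernels.

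If $x \in X_i$ and $y \in Y_i$, then $B_j(x, y) = 0$ for all $j \neq i$. Since the forms sum to zero, $B_i(x, y) = 0$ as well. So the image of $X_i$ in $X/L_i$ and the image of $Y_i$ in $Y/N_i$ are orthogonal under the perfect pairing induced by $B_i$. These images are isomorphic to $X_i/X_{i + 1}$ and $Y_i/Y_{i - 1}$. Hence
\[
\dim (X_i/X_{i + 1}) + \dim (Y_i/Y_{i - 1}) \leq \rank B_i.
\]
Summing over $i = 0, \ldots, n$ gives the assertion.
\end{proof}

\begin{lemma}\label{lem circuit}
Let $U$ be a vector space of dimension $t \geq 1$ over an algebraically closed field, and let $Z \subseteq U$ be an irreducible closed cone that spans $U$. Then there are $u_0, \ldots, u_t \in Z$ that span $U$ and sum to zero.
\end{lemma}
\begin{proof}
Choose a basis $v_1, \ldots, v_t$ of $U$ contained in $Z$. No coordinate hyperplane of this basis contains $Z$. Since $Z$ is irreducible, their union does not contain $Z$ either. So there is a point $u_0 = \sum_i c_i v_i$ of $Z$ with all $c_i \neq 0$. Put $u_i = -c_i v_i$ for $1 \leq i \leq t$.
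\end{proof}

\end{document}
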